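\documentclass[sigconf,nonacm]{acmart}

\renewcommand{\phi}{\varphi}
\newcommand{\Next}{\bigcirc}
\newcommand{\Always}{\square}
\newcommand{\Event}{\lozenge}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\WUntil}{\mathbin{\mathsf{W}}}
\newcommand{\Release}{\mathbin{\mathsf{R}}}
\newcommand{\csts}{\mathcal{C}}
\newcommand{\ttrue}{\mathit{true}}
\newcommand{\wforall}{\textbf{forall}\ }
\newcommand{\wmay}{\textbf{may}}
\newcommand{\wadd}{\mathbin{{+}{=}}}
\newcommand{\wpm}{\mathbin{{\pm}{=}}}
\newcommand{\Choice}{\mathit{Choice}}
\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\Knows}{\mathit{Knows}}
\newcommand{\Msg}{\mathit{Msg}}
\newcommand{\tsee}{\mathit{see}}
\newcommand{\tact}{\mathit{act}}
\newcommand{\samein}{\mathit{same\_choices}}
\newcommand{\sameobs}{\mathit{same\_view}}
\newcommand{\stubborn}{\mathit{stubborn}}
\newcommand{\causal}{\mathit{causal}}
\newcommand{\declass}{\mathit{declass}}

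\begin{document}

\title{A Direct Proof of Decidability for Non-interference in Multi-agent Workflows with Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non-interference with declassification for workflows with loops and arbitrarily many agents. Finkbeiner, M\"uller, Seidl, and Z\u{a}linescu showed that this property is decidable if the workflow is non-omitting and the number of causal agents is bounded. Their proof is a chain of translations between temporal logics. We give a short proof of the full theorem from the definitions: an attack remains an attack when we keep only the constants and the elements involved in the first difference seen by the observer and by each causal agent. We also replace the two tiling reductions that delimit the theorem by workflows of two and three blocks.
\end{abstract}

\maketitle

\section{Introduction}

A conference management system has to keep secrets from its own users. A program committee (PC) member who has a conflict with a paper should learn nothing about its fate, even with the help of a few colleagues. This should be so for any number of members and papers, and however long the discussion lasts.

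Finkbeiner, M\"uller, Seidl, and Z\u{a}linescu~\cite{FMSZ17} model such systems as \emph{workflows}, and the requirement as a form of non-interference~\cite{GM82}. Their main result (Theorem~4.5 there) states that the requirement is decidable for \emph{non-omitting} workflows, when at most $k$ agents are \emph{causal}, so that they may react to what they see, and all others are \emph{stubborn}.

That proof passes through several logics. The workflow is encoded in first-order linear-time temporal logic (FOLTL), and the policy in a first-order extension of HyperLTL~\cite{CFKMRS14}. The trace quantifiers are turned into quantifiers over a new sort. Existential quantifiers are then moved across temporal operators to reach a fragment called $\exists^*$FOLTL. This fragment is reduced to propositional LTL by Skolemization, grounding, and a case distinction over the equalities between constants. Finally, the decidability of LTL~\cite{SC85} is invoked.

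We present a proof that works on the two executions of an attack and needs none of these encodings or normal forms. For each agent we record two numbers: the first time at which it \emph{sees} a difference between the executions, and the first time at which it \emph{acts} differently. Stubbornness, causality, and the presence of a leak are conditions on these numbers alone. Deleting elements of the universe can only increase the second number, which is harmless. The first number stays fixed as long as we keep one tuple. Hence $k+1$ tuples suffice to carry the attack, and what remains is a search in a finite graph.

The whole argument consists of Lemmas~\ref{lem:universal}, \ref{lem:finite}, and~\ref{lem:exec} and the proof of Theorem~\ref{thm:main}. It covers many sorts, equality, infinite universes, and declassification conditions with quantifiers and temporal operators. It assumes no outside result. The first two lemmas are standard, and so is the idea of restricting a model to its witnesses. Our contribution is to show that this idea, applied to the attack itself, is all that the theorem requires.

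Two further parts are not needed for this proof. We show by very small workflows that neither the non-omitting condition nor the bound $k$ can be dropped; in~\cite{FMSZ17} this takes two reductions from periodic tiling. We also recover the decidability of $\exists^*$FOLTL from the same lemmas.

\section{Preliminaries}

\subsection{First-Order LTL (FOLTL)}

A \emph{signature} has finitely many sorts, relation symbols, and constants. The set of constants is $\csts$. We assume that every sort has a constant, adding unused ones if necessary. The universe $U$ of a structure is a disjoint union of non-empty, possibly infinite sets, one per sort. All tuples and formulas are well-sorted.

A \emph{trace} $\pi$ is an infinite sequence of structures, indexed by the times $0,1,\dots$, that share their universe and the values of the constants. A \emph{fact} is an expression $R(\bar d)$ with $R$ a relation symbol and $\bar d$ a tuple over $U$.

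FOLTL extends first-order logic with equality by the usual operators $\Next$ (Next) and $\Until$ (Until). The derived operators are $\Event\alpha:=\ttrue\Until\alpha$, $\Always\alpha:=\neg\Event\neg\alpha$, $\alpha\WUntil\beta:=(\alpha\Until\beta)\lor\Always\alpha$, and $\alpha\Release\beta:=\neg(\neg\alpha\Until\neg\beta)$. We write $\pi,t\models\phi(\bar d)$ if $\phi$ holds at time $t$ when its free variables have the values $\bar d$, and we omit $t$ if it is $0$.

The \emph{negation normal form} of a formula is built from literals by $\land$, $\lor$, $\Next$, $\Until$, $\Release$, $\forall$, and $\exists$. A formula is \emph{universal} if its negation normal form does not contain $\exists$.

\subsection{Restrictions and Finite Universes}

Let $D\subseteq U$ contain the values of all constants. The \emph{restriction} $\pi|_D$ is the trace with universe $D$ in which every fact over $D$ has, at every time, the same truth value as in $\pi$.

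\begin{lemma}\label{lem:universal}
Let $\phi$ be universal and $\bar d$ a tuple over $D$. If $\pi,t\models\phi(\bar d)$, then $\pi|_D,t\models\phi(\bar d)$.
\end{lemma}

\begin{proof}
Use induction on the negation normal form, for all $t$ and $\bar d$ at once. Literals keep their truth values. The operators $\land$, $\lor$, $\Next$, $\Until$, and $\Release$ are monotone. A quantifier $\forall$ only loses instances.
\end{proof}

The next lemma is ordinary finite-state model checking. We include the classical argument~\cite{LP85,SC85} for completeness.

\begin{lemma}\label{lem:finite}
Consider a finite directed graph whose vertices, some of them marked initial, are structures with the same finite universe and the same constants. It is decidable whether some infinite path from an initial vertex satisfies a given FOLTL formula $\phi(\bar d)$.
\end{lemma}

\begin{proof}
Expand the quantifiers over the finite universe, and write the result with $\neg$, $\lor$, $\Next$, and $\Until$. Label each position of a path with a truth value for every subformula. By induction on subformulas, the labels are correct iff the following hold.
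\begin{itemize}
\item[(i)] They agree with the vertex on atoms, respect $\neg$ and $\lor$, give $\Next\alpha$ the next value of $\alpha$, and give $\alpha\Until\beta$ the value of $\beta\lor(\alpha\land\Next(\alpha\Until\beta))$.
\item[(ii)] For each subformula $\alpha\Until\beta$, infinitely many labels make $\beta$ true or $\alpha\Until\beta$ false, so that $\beta$ is not postponed forever.
\end{itemize}
The labeled vertices and the steps permitted by~(i) form a finite graph. Search it for a closed walk that contains a label as in~(ii) for each $\alpha\Until\beta$ and is reachable from an initial vertex where $\phi(\bar d)$ is labeled true.
\end{proof}

\section{Workflows}

In this section, we recall the workflows of~\cite{FMSZ17} and prove the one property of them that we need.

\subsection{Workflow Language}

A workflow maintains \emph{workflow relations} and reads \emph{high inputs}, which are relations supplied by the environment. It is composed of \emph{blocks} by sequencing, nondeterministic choice, and nondeterministic loops. A block has the form
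\[
\wforall \bar x\ [\wmay].\quad \theta_1\to R_1\wpm\bar u_1;\ \dots;\ \theta_n\to R_n\wpm\bar u_n .
\]
In each \emph{statement} $\theta\to R\wpm\bar u$, the \emph{guard} $\theta$ is a first-order formula, $R$ is a workflow relation, and $\bar u$ is a tuple of variables and constants. The free variables of $\theta$ and $\bar u$ are among $\bar x$. The keyword \wmay\ abbreviates an extra conjunct $\Choice(\bar x)$ in every guard of the block. Here $\Choice$ is a relation specific to the block, called a \emph{low input}.

\begin{example}\label{ex:conf}
In the following workflow, PC members declare conflicts. They then repeatedly learn secrets $O$ about the other papers and signal to one another.
\[
\begin{array}{l}
\wforall x,p\ \wmay.\ \ttrue\to\Conf\wadd(x,p)\\
\textbf{loop (*)}\ \{\\
\quad\wforall x,p.\ \neg\Conf(x,p)\land O(x,p)\to\Knows\wadd(x,p)\\
\quad\wforall x,y\ \wmay.\ \ttrue\to\Msg\wadd(y,x)\ \}
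\end{array}
\]
\end{example}

\subsection{Semantics}

A workflow has a finite control flow graph whose edges carry blocks, possibly empty ones. The exit node has an empty self-loop. A \emph{state} is a structure that interprets the workflow relations, the high and low inputs, and one nullary relation per node. Exactly one of the nullary relations is true, and it marks the current node.

A \emph{step} follows an edge from the current node and executes the statements of its block in order. The statement $\theta\to R\wpm\bar u$ adds to $R$, or removes from $R$, all tuples $\nu(\bar u)$ where $\nu$ is a valuation of $\bar x$ that satisfies $\theta$. (It will not matter whether guards are evaluated at the start of the block or after the preceding statements.) The inputs are arbitrary in every state.

A state is \emph{initial} if it is at the entry node and its workflow relations are empty. An \emph{execution} is a trace that starts in an initial state and proceeds by steps.

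\subsection{Non-omitting Workflows}

A workflow is \emph{non-omitting} if, in each statement $\theta\to R\wpm\bar u$, the guard is quantifier-free and every variable of the enclosing block occurs in $\bar u$. The workflow of Example~\ref{ex:conf} is non-omitting.

\begin{lemma}\label{lem:exec}
If $\pi$ is an execution of a non-omitting workflow, then so is every restriction $\pi|_D$.
\end{lemma}

\begin{proof}
A statement adds or removes a tuple $\bar d$ over $D$ iff some valuation $\nu$ with $\nu(\bar u)=\bar d$ satisfies its guard. Every variable occurs in $\bar u$, so such a $\nu$ takes its values in $D$. The guard is quantifier-free, so restriction does not change its truth value under $\nu$. Thus executing a statement commutes with restriction, and steps restrict to steps. Initial states restrict to initial states.
\end{proof}

\section{Non-interference}

\subsection{Non-interference in workflows}

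We follow the definitions of~\cite[Section~4.2]{FMSZ17}. Some sorts are \emph{agent} sorts, and the first argument of every workflow relation and every input is an agent.

Consider two executions $\pi,\pi'$ with the same universe, the same constants, and the same sequence of nodes. We regard the pair as a single trace, in which unprimed relation symbols refer to $\pi$ and primed ones to $\pi'$. A fact \emph{differs} at time $t$ if it holds at that time in exactly one of $\pi$ and $\pi'$.

\paragraph{\bf Agent behavior}
An agent $b$ observes the facts $R(b,\bar d)$ of the workflow relations $R$, and controls the facts $\Choice(b,\bar d)$ of the low inputs. Its possible behaviors are described by
\begin{align*}
\sameobs(b)&:=\textstyle\bigwedge_{R}\forall\bar x.\,R(b,\bar x)\leftrightarrow R'(b,\bar x),\\
\samein(b)&:=\textstyle\bigwedge_{L}\forall\bar x.\,L(b,\bar x)\leftrightarrow L'(b,\bar x),\\
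\stubborn(b)&:=\Always\,\samein(b),\\
\causal(b)&:=\samein(b)\WUntil\neg\sameobs(b),
\end{align*}
where $R$ ranges over workflow relations and $L$ over low inputs.

\paragraph{\bf Declassification}
Each high input $O$ comes with a FOLTL formula $\phi_O(a,\bar y)$, its \emph{declassification condition}. It tells when the agent $a$ is entitled to know $O(\bar y)$. With $\phi'_O$ denoting its primed copy, let $\declass(a)$ be
\[
\Always\bigwedge_O\forall\bar y.\,\big(\phi_O(a,\bar y)\lor\phi'_O(a,\bar y)\big)\to\big(O(\bar y)\leftrightarrow O'(\bar y)\big).
\]

\paragraph{\bf Attacks}
An \emph{attack} consists of a pair $\pi,\pi'$ as above, an agent $a_0$ called the \emph{observer}, and agents $a_1,\dots,a_k$, such that
\begin{equation}\label{eq:attack}
\begin{aligned}
&\stubborn(a_0)\land\forall b.\,\Big(\big(\textstyle\bigwedge_{i=1}^k b\ne a_i\big)\to\stubborn(b)\Big)\\
&{}\land\Event\neg\sameobs(a_0)\\
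&{}\land\textstyle\bigwedge_{i=1}^k\causal(a_i)\\
&{}\land\declass(a_0).
\end{aligned}
\end{equation}
Here $b$ ranges over all agents. The $a_i$ need not be distinct, and their sorts may be prescribed. The workflow satisfies \emph{Non-interference with Declassification} for $k$ causal agents, all others being stubborn, iff there is no attack.

\paragraph{\bf Two numbers per agent}
Let $\tsee(b)$ be the first time at which a fact observed by $b$ differs. Let $\tact(b)$ be the first time at which a fact controlled by $b$ differs. Each is $\infty$ if there is no such time. The formula $\causal(b)$ says that the choices of $b$ agree at all times before $\tsee(b)$. So the four lines of~\eqref{eq:attack} read as follows.
\begin{itemize}
\item[(A1)] $\tact(b)=\infty$ for $b=a_0$ and for every agent $b\notin\{a_1,\dots,a_k\}$.
\item[(A2)] $\tsee(a_0)<\infty$.
\item[(A3)] $\tsee(a_i)\le\tact(a_i)$ for $1\le i\le k$.
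\item[(A4)] If a high input fact $O(\bar d)$ differs at time $t$, then $\neg\phi_O(a_0,\bar d)$ holds at time $t$ in both executions.
\end{itemize}

\begin{example}
In Example~\ref{ex:conf}, take $\phi_O(a,x,p):=\neg\Conf(a,p)$ and $k=1$. Let $a_0$, but not $a_1$, declare a conflict with $p$. Then $O(a_1,p)$ may differ at time~$1$, so that $\Knows(a_1,p)$ differs at time~$2$. Now $a_1$ signals to $a_0$ in just one execution, and $\Msg(a_0,a_1)$ differs at time~$3$. This is an attack with $\tsee(a_1)=\tact(a_1)=2$ and $\tsee(a_0)=3$. It needs only the elements of the facts $\Knows(a_1,p)$ and $\Msg(a_0,a_1)$.
\end{example}

\subsection{Verification}

We can now prove the main theorem of~\cite{FMSZ17}. Let $r\geq1$ be the largest arity of a workflow relation.

\begin{theorem}\label{thm:main}
Given a non-omitting workflow, a number $k\ge0$, and declassification conditions whose negations are universal, it is decidable whether Non-interference with Declassification holds for $k$ causal agents and arbitrarily many stubborn agents. If it fails, there is an attack whose universe has at most $|\csts|+(k+1)r$ elements.
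\end{theorem}

\begin{proof}
Take any attack. For each $i\in\{0,\dots,k\}$ with $\tsee(a_i)<\infty$, pick one fact $R_i(a_i,\bar d_i)$ observed by $a_i$ that differs at time $\tsee(a_i)$. Let $D$ consist of the constants, the agents $a_0,\dots,a_k$, and the entries of the tuples $\bar d_i$. Then $|D|\le|\csts|+(k+1)r$.

By Lemma~\ref{lem:exec}, $\pi|_D$ and $\pi'|_D$ are executions, and they still have the same sequence of nodes. A fact differs between them at time $t$ iff it is a fact over $D$ that differs between $\pi$ and $\pi'$ at time $t$. Hence $\tact(b)$ does not decrease for any agent $b\in D$, and $\tsee(a_0),\dots,\tsee(a_k)$ do not change. This preserves (A1), (A2), and~(A3). Lemma~\ref{lem:universal}, applied to $\neg\phi_O$, preserves~(A4). So we have an attack with universe $D$.

Up to renaming, there are finitely many ways to choose a universe within the bound, the values of the constants, and $a_0,\dots,a_k$. For each choice, form the finite graph whose vertices are the pairs of states at a common node. An edge is a step in both components, and a vertex is initial if both components are. The attacks are the infinite paths from initial vertices that satisfy~\eqref{eq:attack}, so Lemma~\ref{lem:finite} decides whether there is one.
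\end{proof}

\subsection{Undecidability}

Omitting statements and unboundedly many causal agents defeat the proof for the same reason: each element that we keep may demand a further element as its witness. Both features can indeed express the quantifier pattern $\forall\exists$. We use the theorem of Kahr, Moore, and Wang~\cite{KMW62} that satisfiability is undecidable for sentences
\begin{equation}\label{eq:aea}
\forall x\,\exists y\,\forall z.\ \theta(x,y,z),
\end{equation}
where $\theta$ is quantifier-free and uses only binary relation symbols.

\begin{theorem}\label{thm:undec}
For declassification conditions whose negations are universal, Non-interference with Declassification is undecidable
\begin{enumerate}
\item for workflows with quantifier-free guards, when all agents are stubborn;
\item for non-omitting workflows, when all agents other than the stubborn observer are only required to be causal.
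\end{enumerate}
\end{theorem}

\begin{proof}
We use one sort. The relations in $\theta$ are high inputs with declassification condition $\ttrue$, so they never differ in an attack. There is one more high input $O$. In both cases we show that an attack exists iff~\eqref{eq:aea} is satisfiable.

(1) Take $\phi_O:=\exists z.\,\neg G(z)$ and the workflow
\[
\begin{array}{l}
\wforall x,y,z.\ \neg\theta(x,y,z)\to B\wadd(x,y)\\
\wforall x,y.\ \neg B(x,y)\to G\wadd(x)\\
\wforall x.\ O(x)\to R\wadd(x).
\end{array}
\]
The relations $B$ and $G$ never differ. So the observer $a$ sees a difference iff $O(a)$ differs at time~$2$. This is permitted by~(A4) iff $\forall z.\,G(z)$ holds at time~$2$, that is, iff the inputs at time~$0$ satisfy~\eqref{eq:aea}.

(2) Take the workflow
\[
\begin{array}{l}
\wforall x,y.\ O(x,y)\to R\wadd(x,y)\\
\wforall x\ \wmay.\ \ttrue\to M\wadd(x)
\end{array}
\]
and $\phi_O:=\neg\chi$, where $\chi(a,x,y)$ is
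\[
\forall z.\,\Big(\theta(x,y,z)\land\big(z\ne a\to(O(x,y)\leftrightarrow\Next\Choice(z))\big)\Big).
\]
Consider an attack with observer $a$. Call $x$ \emph{informed} if some fact $O(x,y)$ differs at time~$0$. By~(A4), $\chi(a,x,y)$ then holds at time~$0$ in both executions. So~\eqref{eq:aea} holds at time~$0$ if every agent is informed.

Since $a$ is stubborn, $M(a)$ never differs. Hence some $R(a,y)$ does, and $O(a,y)$ differs at time~$0$, so $a$ is informed. Now $\chi(a,a,y)$ forces $\Choice(z)$ to differ at time~$1$ for every $z\ne a$. Causality gives $\tsee(z)\le1$. As $M$ is empty at times $0$ and~$1$, the agent $z$ is informed too.

Conversely, take a model of~\eqref{eq:aea}, a function $f$ that picks a witness $y$ for each $x$, and any element $a$. Both executions interpret the relations of $\theta$ as in this model. In $\pi$, let $O$ be the graph of $f$ at time~$0$, and let $\Choice$ contain all agents but $a$ at time~$1$. At all other times, and throughout $\pi'$, these two inputs are empty. Then $a$ is stubborn, $\tsee(b)=1\le\tact(b)$ for every $b$, and~(A4) holds.
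\end{proof}

Part~(2) is Theorem~4.6 of~\cite{FMSZ17}. The workflow in part~(1) also gives Theorem~3.5 there, since it has an execution satisfying the universal formula $\Next\Next\forall z.\,G(z)$ iff~\eqref{eq:aea} is satisfiable.

\section{General Specifications}

We finally derive the logical results through which the original proof passes (Theorems~2.1 and~3.4 of~\cite{FMSZ17}). A formula of $\exists^*$FOLTL is a closed formula $Q_1x_1\dots Q_mx_m.\,\psi$, where $\psi$ is universal and no $\exists$ in the prefix comes after a $\forall$ of the same sort.

\begin{theorem}\label{thm:fragment}
For $\phi$ in $\exists^*$FOLTL one can compute a number $N$ such that every trace satisfying $\phi$ has a restriction with at most $N$ elements satisfying $\phi$. It is decidable whether $\phi$ is satisfiable, and whether some execution of a given non-omitting workflow satisfies $\phi$.
\end{theorem}

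\begin{proof}
Let $\pi\models\phi$, and let $\phi_i(x_1,\dots,x_i)$ be $\phi$ without its first $i$ quantifiers. Let $D_0$ consist of the constants. If $Q_i=\forall$, put $D_i:=D_{i-1}$. If $Q_i=\exists$, form $D_i$ by adding to $D_{i-1}$, for each $\bar d$ over $D_{i-1}$ with $\pi\models\phi_{i-1}(\bar d)$, one element $e$ with $\pi\models\phi_i(\bar d,e)$. The inequality $|D_i|\le|D_{i-1}|+|D_{i-1}|^{i-1}$ gives a computable bound $N$ on the size of $D:=D_m$.

We show by downward induction on $i$ that $\pi\models\phi_i(\bar d)$ implies $\pi|_D\models\phi_i(\bar d)$ for all $\bar d$ over $D_i$. The case $i=m$ is Lemma~\ref{lem:universal}. In the step from $i$ to $i-1$, if $Q_i=\exists$, the chosen witness lies in $D_i$. If $Q_i=\forall$, every element of $D$ of the sort of $x_i$ lies in $D_i$, because no later $\exists$ has this sort. Either way the hypothesis for $i$ applies. Thus $\pi|_D\models\phi$.

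Both decision problems are now reduced to universes of size at most $N$, the second one by Lemma~\ref{lem:exec}. Apply Lemma~\ref{lem:finite} to the complete graph (with self-loops) on all structures, or to the graph of states and steps, respectively.
\end{proof}

The witnesses have to depend on $\bar d$, as in stratified first-order logic~\cite{ARS10}. For example, $\forall y{:}B\,\exists x{:}A\,\forall z{:}B.\,(P(x,z)\leftrightarrow z=y)$ forces sort $A$ to be at least as large as sort $B$. One constant per existential quantifier, as in the proof printed in~\cite{FMSZ17}, is therefore not enough for the whole fragment.

\paragraph{\bf Several traces}
As in~\cite[Theorem~4.2]{FMSZ17}, treating traces as an extra sort extends the satisfiability result to a prefix $\exists^*\forall^*$ of trace quantifiers. The result for workflows extends to a prefix $\exists^*$, by restricting several executions to the same set $D$.

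Theorem~4.3(2) of~\cite{FMSZ17} also admits a prefix $\exists^*\forall^*$ for workflows. That case is not used for non-interference. It is in fact undecidable when trace variables range over all executions with a common, unspecified universe. To see this, let $O$ and the relations of $\theta$ be high inputs of any workflow, and consider
\[
\exists\pi\,\forall\pi'.\ \exists x\,\exists y\,\forall z.\ \big(O'(z)\to O'(x)\big)\land\theta(x,y,z).
\]
The first conjunct requires $x\in O'$ whenever $O'$ is non-empty, and $O'$ can be any singleton. So the formula holds over some universe iff~\eqref{eq:aea} is satisfiable.

\section{Related Work}

Our starting point is~\cite{FMSZ17}. The model, the notion of non-omitting workflows, and the decidability and undecidability statements that we reprove are due to that paper. The elements that we keep in Theorem~\ref{thm:main} correspond to its Skolem constants, which it counts in its Section~5.1. We therefore claim a simpler proof and not a faster algorithm. The translation to LTL keeps its practical value as the basis of the tool \textsc{NIWO}.

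Loop-free workflows, with stubborn and causal agents, were studied by Finkbeiner, Seidl, and M\"uller~\cite{FSM16} by means of bounded model checking. The workflows in Theorem~\ref{thm:undec} have no loops either. Positive results for loop-free workflows with unboundedly many causal agents thus cannot cover all the declassification conditions admitted here.

Later work follows a different route. M\"uller, Seidl, and Z\u{a}linescu~\cite{MSZ18} translate non-interference into a universal invariant of an instrumented workflow. This approach has been extended to safety games~\cite{SMF20} and to stratified guarded transition systems~\cite{MS22}. It reaches beyond non-omitting workflows, using weakest preconditions and second-order quantifier elimination. An invariant is refuted by a finite execution, whereas the conditions in Theorem~\ref{thm:main} may refer to the infinite future. Apart from the one in~\cite{FMSZ17}, we know of no earlier proof of the theorem in this generality.

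That universal formulas are preserved in substructures is the classical reason for the decidability of the Bernays-Sch\"onfinkel-Ramsey class~\cite{BGG97}. Many-sorted versions of this class are due to Abadi, Rabinovich, and Sagiv~\cite{ARS10}. Finite and bounded domain properties for fragments of FOLTL were established by Kuperberg, Brunel, and Chemouil~\cite{KBC16} and by Peyras, Brunel, and Chemouil~\cite{PBC19}. Lemma~\ref{lem:universal} and the proof of Theorem~\ref{thm:fragment} belong to this line of work. Viewing two executions as one is self-composition~\cite{BDR04}. Bounds like the one in Theorem~\ref{thm:main} are known in parameterized verification as cutoffs; see~\cite{KL13} for multi-agent systems.

\section{Conclusion}

We have given a direct proof that non-interference is decidable for non-omitting workflows with a bounded number of causal agents. Each hypothesis of the theorem is used once. Being non-omitting lets executions survive the deletion of elements. The condition on declassification lets permitted differences remain permitted. The bound $k$ limits the number of first differences that must be kept.

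The proof uses the non-omitting condition only through Lemma~\ref{lem:exec}. It therefore applies to any other modeling language whose executions are closed under restriction and whose finite instances are computable finite graphs.

\end{document}
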